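\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Tree Gammoids, Paving Matroids, and Latin Young Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Wide Partition Conjecture says that if the rows of a wide Young diagram hold independent sets of a matroid, then each row can be permuted so that the columns become independent as well.
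The diagrams for which this holds in free matroids are called \emph{Latin}.
Allsop, Kotlar and Wanless showed that wide diagrams with three distinct row lengths are Latin.
We prove that every Latin diagram satisfies the conjecture in all paving matroids, and in a class of gammoids that includes all laminar, lattice path and series--parallel matroids.
Hence, for these matroids, the conjecture is equivalent to its free case, one diagram at a time, and it is true for three distinct row lengths.
For paving matroids we also prove it for all wide diagrams when the rows are disjoint.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $Y$ be a Young diagram whose rows have lengths $l_1,\ldots,l_m$, and let $I_1,\ldots,I_m$ be sets with $|I_i|=l_i$. The sets need not be disjoint. An \emph{arrangement} places the elements of $I_i$ in the cells of row $i$, one to a cell, for every $i$. It is \emph{proper} if no column contains an element twice. When the elements belong to a matroid, a proper arrangement is \emph{independent} if each column is an independent set.

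\begin{definition}
Let $M$ be a matroid. A Young diagram is $M$-Latin if every choice of independent sets $I_1,\ldots,I_m$ of $M$ with $|I_i|=l_i$ has an independent arrangement.
\end{definition}

A diagram $Y$ is \emph{wide} if, in each diagram obtained by deleting some (possibly none) of its rows, and for each $w$, the top $w$ rows have at least as many cells as the leftmost $w$ columns. The following is the Wide Partition Conjecture. It is due to Chow and Taylor and appears in the paper of Chow, Fan, Goemans and Vondrak \cite{chow2003}.

\begin{conjecture}\label{conj:wpc}
Every wide Young diagram is $M$-Latin for every matroid $M$.
\end{conjecture}

For square diagrams this is Rota's basis conjecture \cite{rota94}, and work on other shapes has concentrated on free matroids. A diagram is \emph{Latin} if the sets $I_i=\{1,\ldots,l_i\}$ have a proper arrangement. It is shown in \cite{chow2003} that Latin diagrams are wide, that they are $M$-Latin for every free matroid $M$, and that wide diagrams with at most two distinct row lengths are Latin. Allsop, Kotlar and Wanless \cite{akw} extended the last result to three distinct row lengths.

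Our main theorem carries every such result from free matroids to two much larger classes. A matroid of rank $r$ is \emph{paving} if all its sets of fewer than $r$ elements are independent. It is conjectured that almost all matroids are paving \cite{mnww}. A \emph{tree gammoid} is a matroid defined by flows in a rooted tree; the precise definition is in Section~\ref{sec:tree}.

\begin{theorem}\label{thm:main}
Every Latin Young diagram is $M$-Latin when
\begin{enumerate}[(i)]
\item $M$ is a tree gammoid or a truncation of one, or
\item $M$ is a paving matroid.
\end{enumerate}
Case (i) includes all laminar matroids, all lattice path matroids, and the cycle matroids of all graphs with no $K_4$ minor.
\end{theorem}

Both classes contain the free matroids. So a given diagram satisfies Conjecture~\ref{conj:wpc} throughout either class if and only if it is Latin. Combining Theorem~\ref{thm:main} with \cite{akw,chow2003} gives the following strengthening of the main result of \cite{akw}.

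\begin{corollary}\label{cor:three}
If $M$ is as in Theorem~\ref{thm:main}, then every wide Young diagram with at most three distinct row lengths is $M$-Latin.
\end{corollary}

The same conclusion holds for the other diagrams known to be Latin. These include the wide diagrams with at most $65$ cells or at most five rows \cite{chow2003}, and the families found by Daugherty et al.~\cite{daugherty}.

For paving matroids we prove a sharper statement, which applies to all wide diagrams. It says that repeated elements are the only possible obstruction.

\begin{theorem}\label{thm:paving}
Let $Y$ be a wide Young diagram and let $I_1,\ldots,I_m$ be independent sets of a paving matroid, with $|I_i|=l_i$. If these sets have a proper arrangement, then they have an independent arrangement.
\end{theorem}

\begin{corollary}\label{cor:disjoint}
Let $Y$ and $I_1,\ldots,I_m$ be as in Theorem~\ref{thm:paving}. Suppose that, for each $i$, no element of $I_i$ lies in more than $l_i$ of the sets. Then there is an independent arrangement. In particular, there is one if the sets are pairwise disjoint.
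\end{corollary}

The closest earlier results for matroids that are not free concern square diagrams. Wild \cite{wild} proved Rota's conjecture for strongly base orderable matroids, which include all gammoids, so the square case of Theorem~\ref{thm:main}(i) is his. Geelen and Humphries \cite{gh} proved it for pairwise disjoint bases of a paving matroid, which is the square case of the last sentence of Corollary~\ref{cor:disjoint}. See \cite{fm,mederos} for related results. Disjointness is a real restriction here, since replacing repeated elements by parallel copies destroys the paving property in rank at least three. Other work on the free case includes that of Chow and Tiefenbruck \cite{chow_tief} on the Latin Tableau Conjecture, and the covering theorem of Aharoni et al.~\cite{abgk}.

The rest of the paper has four parts. Section~\ref{sec:split} uses Galvin's theorem, in the same way as \cite{chow2003}, to split a Latin diagram into Latin pieces. Section~\ref{sec:tree} passes these pieces down a tree to prove Theorem~\ref{thm:main}(i). Section~\ref{sec:paving} proves Theorem~\ref{thm:paving} by switching Kempe chains between columns, and deduces Theorem~\ref{thm:main}(ii) and Corollary~\ref{cor:disjoint}. Section~\ref{sec:general} describes what our methods leave open.

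\section{Splitting and stacking Latin arrays}\label{sec:split}

We write $[n]$ for $\{1,\ldots,n\}$, and $X+e$ and $X-e$ for $X\cup\{e\}$ and $X\setminus\{e\}$. Our matroid terminology follows \cite{oxley}, and $\cl$ denotes closure. The pieces into which we cut a Young diagram will have irregular shapes, so we need the following notion.

\begin{definition}
An array is a finite set of cells of a grid. Its row sizes are the numbers $d(i)$ of cells that it has in each row $i$. It is Latin if it has a Latin filling, that is, a proper arrangement of the sets $[d(i)]$.
\end{definition}

If all row sizes of a Latin array are at most $t$, then each column has at most $t$ cells, since its entries are distinct members of $[t]$. We call this the \emph{column bound}.

We use Galvin's theorem \cite{galvin} in the following form. Suppose that the cells of each row of an array are linearly ordered, and so are the cells of each column. Suppose that each cell has a list whose size exceeds the total number of cells that follow it in its row or in its column. Then we can choose an element from each list so that no element is chosen twice in a row or column. The next lemma and its proof are those of \cite[Theorem 1]{chow2003}, where they are given for Young diagrams.

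\begin{lemma}\label{lem:lists}
In a Latin array with row sizes $d(i)$, any sets $I_i$ with $|I_i|=d(i)$ have a proper arrangement.
\end{lemma}

\begin{proof}
Take a Latin filling. Order each row by increasing entries and each column by decreasing entries. A cell of row $i$ with entry $t$ is followed by $d(i)-t$ cells in its row and by at most $t-1$ cells in its column. Give it the list $I_i$ and apply Galvin's theorem.
\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Let $Z$ be a Latin array with row sizes $d(i)=d_1(i)+\cdots+d_t(i)$, where the $d_h(i)$ are nonnegative integers. Then $Z$ can be partitioned into Latin arrays $Z_1,\ldots,Z_t$ such that $Z_h$ has row sizes $d_h(i)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lists} to the sets $I_i=\{(h,n):h\in[t],\ n\in[d_h(i)]\}$. Let $Z_h$ consist of the cells whose entry has first coordinate $h$. The second coordinates form a Latin filling of $Z_h$.
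\end{proof}

A union of Latin arrays need not be Latin, but it is in the following situation.

\begin{lemma}[Stacking]\label{lem:stack}
Let $Z$ and $K$ be disjoint Latin arrays. Suppose that $Z$ has at most $s$ cells in each row, and exactly $s$ cells in each row that meets $K$. Then $Z\cup K$ is Latin.
\end{lemma}

\begin{proof}
Take Latin fillings of both arrays and add $s$ to every entry of $K$.
\end{proof}

\section{Tree gammoids}\label{sec:tree}

\begin{definition}\label{def:tree}
Take a rooted tree whose set of leaves is $E$. Give each internal node $v$ two nonnegative integers $s_v$ and $c_v$, with $c_v=0$ at the root, and put $c_e=1$ for $e\in E$. For a multiset $X$ of elements of $E$, let $\kappa_e(X)$ be the multiplicity of the leaf $e$ in $X$. For an internal node $v$, let
\begin{equation}\label{eq:kappa}
\kappa_v(X)=\max\Big(0,\ \sum_{u\text{ a child of }v}\kappa_u(X)-s_v\Big).
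\end{equation}
The tree gammoid defined by these data has as its independent sets those $X$ for which $\kappa_v(X)\le c_v$ at every node $v$.
\end{definition}

The conditions at the leaves say that $X$ has no repeated element. To interpret the others, send one unit of flow from each element of $X$ towards the root. Node $v$ may absorb up to $s_v$ units and pass up to $c_v$ units to its parent. Then $\kappa_v(X)$ is the least amount that $v$ must pass on, and $X$ is independent exactly when all the flow can be absorbed. So we do obtain a gammoid.

\begin{theorem}\label{thm:tree}
Let $Z$ be a Latin array with row sizes $d(i)$. Let $M$ be a tree gammoid or a truncation of one. Then any independent sets $I_i$ of $M$ with $|I_i|=d(i)$ have an independent arrangement in $Z$.
\end{theorem}

\begin{proof}
By the column bound, no column has more cells than the rank of $M$. So a truncation imposes no further condition on the columns, and we may assume that $M$ is a tree gammoid.

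For each row $i$ and internal node $v$, let
\begin{equation}\label{eq:absorb}
b_v(i)=\sum_{u\text{ a child of }v}\kappa_u(I_i)-\kappa_v(I_i).
\end{equation}
By \eqref{eq:kappa} we have $0\le b_v(i)\le s_v$, and $b_v(i)=s_v$ whenever $\kappa_v(I_i)>0$. Since $\kappa_v(I_i)=0$ at the root, summing \eqref{eq:absorb} gives $\sum_v b_v(i)=|I_i|$. By Lemma~\ref{lem:split}, we can partition $Z$ into Latin arrays $Z_v$ with row sizes $b_v(i)$, one for each internal node.

We now work down from the root, constructing for each node $v$ a Latin array $K_v$ with row sizes $\kappa_v(I_i)$. Its cells will come from the arrays $Z_w$ for which $w$ is a proper ancestor of $v$. At the root, $K_v$ is empty. Suppose that $v$ is internal and that $K_v$ has been constructed. By Lemma~\ref{lem:stack}, the array $Z_v\cup K_v$ is Latin. By \eqref{eq:absorb} and Lemma~\ref{lem:split}, it can be partitioned into Latin arrays $K_u$ with row sizes $\kappa_u(I_i)$, one for each child $u$ of $v$.

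Each cell of $Z$ is passed down to exactly one leaf. For $e\in E$, the array $K_e$ has one cell in row $i$ if $e\in I_i$, and none otherwise. So placing $e$ in the cells of $K_e$, for every $e$, gives an arrangement.

Fix a column $C$ and let $X$ be the multiset of its entries. We show that
\begin{equation}\label{eq:colflow}
\kappa_v(X)\le |K_v\cap C|
\end{equation}
for every node $v$. Equality holds at the leaves. If \eqref{eq:colflow} holds for all children $u$ of $v$, then
\[
\sum_u\kappa_u(X)\le\sum_u|K_u\cap C|=|Z_v\cap C|+|K_v\cap C|\le s_v+|K_v\cap C|,
\]
by the column bound for $Z_v$. This gives \eqref{eq:colflow} for $v$. Finally, the row sizes of $K_v$ are at most $c_v$, because the sets $I_i$ are independent. The column bound for $K_v$ now gives $\kappa_v(X)\le c_v$ for every $v$, as required.
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm:main}(i). A \emph{laminar} matroid is given by conditions $|X\cap F|\le c(F)$, where $F$ ranges over a family in which any two sets are nested or disjoint. A \emph{lattice path} matroid \cite{bmn} is a transversal matroid on $[n]$ presented by intervals $J_1,\ldots,J_r$, none of which contains another.

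\begin{lemma}\label{lem:classes}
The following are tree gammoids:
\begin{enumerate}[(i)]
\item laminar matroids;
\item lattice path matroids;
\item matroids built from uniform matroids by direct sums and $2$-sums, and in particular the cycle matroids of graphs with no $K_4$ minor.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a node for each nonempty set $F$ of the family, with $s_F=0$ and $c_F=c(F)$. Arrange these nodes and the elements by inclusion, below a new root $v$ with $s_v=|E|$. Then $\kappa_F(X)=|X\cap F|$.

(ii) Take a path $v_1,\ldots,v_n$ rooted at $v_n$, and attach the leaf $y$ to $v_y$. Let $s_{v_y}$ count the intervals $J_t$ whose right endpoint is $y$, and let $c_{v_y}$ count those containing both $y$ and $y+1$. By \eqref{eq:kappa},
\[
\kappa_{v_y}(X)=\max\Big(0,\ \max_{x\le y}\Big(|X\cap\{x,\ldots,y\}|-\sum_{z=x}^y s_{v_z}\Big)\Big).
\]
So a set $X$ is independent in this tree gammoid if and only if, for all $x\le y$, the size of $X\cap\{x,\ldots,y\}$ is at most the number of $J_t$ that meet $\{x,\ldots,y\}$.

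These inequalities hold for every partial transversal. Conversely, suppose that $X$ is not a partial transversal. By Hall's theorem there is a minimal $S\subseteq X$ that meets fewer than $|S|$ of the $J_t$. Let $x=\min S$ and $y=\max S$. Suppose that some $J_t$ meets $\{x,\ldots,y\}$ but misses $S$. Then it separates $S$ into two nonempty parts. No interval of the presentation meets both parts, since it would contain $J_t$. So one of the parts contradicts the minimality of $S$. Hence there is no such $J_t$, and the inequality for $x$ and $y$ fails.

(iii) Direct sums are obtained by placing several trees below a new root. So consider a matroid built from uniform matroids by $2$-sums. Its summands form a tree, whose edges correspond to the basepoints. Root this tree anywhere and attach each element as a leaf to its summand. For a summand $v$ of rank $k$, put $(s_v,c_v)=(k,0)$ if $v$ is the root, and $(s_v,c_v)=(k-1,1)$ otherwise.

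A set is independent in a $2$-sum if and only if its two parts are independent and do not both span the basepoint. Hence a part that spans the basepoint acts on the other summand as the basepoint itself does. A set in a uniform matroid of rank $k$ is independent when it has at most $k$ elements, and it then spans a further element exactly when it has $k$. By induction from the leaves, the part of $X$ below $v$ is therefore independent if and only if the conditions at $v$ and its descendants hold. In that case, for $v$ not the root, it spans the basepoint above $v$ if and only if $\kappa_v(X)=1$.

Finally, the cycle matroid of a graph with no $K_4$ minor is built from circuits and cocircuits by direct sums and $2$-sums (see \cite{oxley}).
\end{proof}

\begin{remark}
For pairwise disjoint sets $I_i$, Theorem~\ref{thm:tree} also holds in every transversal matroid. Match each $I_i$ into a fixed presentation, and apply Lemma~\ref{lem:lists} to the sets of indices used. Each column then consists of distinct elements matched to distinct indices.
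\end{remark}

\section{Paving matroids}\label{sec:paving}

In this section we prove Theorem~\ref{thm:paving}. Let $M$ be a paving matroid of rank $r$. The case $r=1$ is trivial, so let $r\ge2$. Wideness shows that the number $m$ of rows is at most the length of the top row, and hence at most $r$. If $m<r$, then every proper arrangement is independent. So we assume that $m=r$.

Call a column \emph{full} if it has $r$ cells, and \emph{short} otherwise. Let $a$ be the number of full columns. By wideness, the top $a$ rows have at least $ar$ cells. No row has more than $r$ cells, so
\begin{equation}\label{eq:bases}
\text{each of the top $a$ rows holds a basis of $M$.}
\end{equation}

We use the same letter for a column and for its set of entries. In a proper arrangement, short columns are independent. A dependent column will be called \emph{bad}. It spans a hyperplane, and any $r-1$ of its elements span the same hyperplane. We will often use the fact that
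\begin{equation}\label{eq:hyper}
\text{two distinct hyperplanes have at most $r-2$ elements in common.}
\end{equation}
In particular, if $D$ is a basis and $e\notin D$, then there is at most one $d\in D$ with $e\in\cl(D-d)$.

\begin{notation}
Let $D$ be a basis. For $e\in D$, put $\psi_D(e)=e$. For $e\notin D$, let $\psi_D(e)$ be the element $d\in D$ for which $D-d+e$ is dependent, if there is one.
\end{notation}

We modify proper arrangements by Kempe chains. Let $A$ be a full column and let $B$ be another column. For each row that meets $B$, draw an arc from its entry in $B$ to its entry in $A$. Every element has indegree and outdegree at most one. So each $f\in B\setminus A$ starts a path that finishes at some $e\in A\setminus B$. We call this path a \emph{chain} of $(A,B)$, with \emph{ends} $e$ and $f$. Its other elements lie in $A\cap B$ and are called \emph{interior}.

To \emph{switch} a chain is to exchange the entries of $A$ and $B$ in each of its rows. The result is a proper arrangement with columns $A-e+f$ and $B-f+e$. The switched chain is reversed, and the other chains of these two columns are unchanged. If $B$ is full, then the chains match $B\setminus A$ bijectively with $A\setminus B$.

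\begin{proof}[Proof of Theorem~\ref{thm:paving}]
Call a proper arrangement \emph{optimal} if it has as few bad columns as possible. We assume that this number is positive and derive a contradiction. In an optimal arrangement, a pair $(A,B)$ of full columns is \emph{active} if $A$ is bad and $|B\setminus\cl(A)|\ge2$.

\begin{claim}\label{cl:basic}
Let $A$ be a bad column of an optimal arrangement, and let $H=\cl(A)$.
\begin{enumerate}[(i)]
\item Suppose that a chain of $(A,B)$ has ends $e\in A$ and $f\in B\setminus H$. Then $B$ is a basis and $\psi_B(e)=f$. Switching the chain gives an optimal arrangement in which $B-f+e$ is bad.
\item Every short column is contained in $H$, and there is an active pair $(A,B)$.
\item The column $A$ is the only bad column.
\end{enumerate}
\end{claim}

\begin{proof}
In (i), the switch turns $A$ into a basis. By optimality, $B$ must be independent before the switch and bad after it. This proves (i). It also shows that all short columns and all bad columns are contained in $H$.

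By \eqref{eq:bases}, at least $a$ cells hold elements outside $H$. They lie in the $a-1$ full columns other than $A$, so some full column $B$ contains two of them. This proves (ii).

Switch a chain of this pair $(A,B)$ as in (i). The new bad column still has an element outside $H$, so it spans a hyperplane $H'\ne H$. Any other bad column would lie in both $H$ and $H'$, contrary to \eqref{eq:hyper}.
\end{proof}

\begin{notation}
For an active pair $(A,B)$, let $N=A\cap B$ and $H=\cl(A)$. Number its chains $1,\ldots,k$, and let chain $i$ have ends $e_i\in A$ and $f_i\in B$. For $T\subseteq[k]$, let $A_T$ and $B_T$ be the columns obtained by switching the chains in $T$, and let $H_T=\cl(A_T)$. We call $T$ even if $|T|$ is even, and abbreviate the subscript $\{i,j\}$ to $ij$.
\end{notation}

\begin{claim}\label{cl:parity}
If $(A,B)$ is active, then $B\cap H=N$, and $k$ is odd and at least $3$. For every even $T$, switching the chains in $T$ gives an optimal arrangement in which $(A_T,B_T)$ is active. Moreover, for $i\ne j$,
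\begin{equation}\label{eq:meet}
H\cap H_{ij}=A-e_i-e_j.
\end{equation}
\end{claim}

\begin{proof}
Let $K$ be the set of chains whose end in $B$ lies outside $H$, so that $|K|\ge2$. Switch a chain $i\in K$. By Claim~\ref{cl:basic}, the new bad column spans $H'=\cl(B-f_i)$. In the other column, the ends of the chains in $K$ are now $f_i$ and the elements $e_j$ with $j\in K-i$. None of these lies in $H'$, since $B$ is a basis and $\psi_B(e_j)=f_j$. So the two columns form an active pair in the opposite order, and its set $K'$ contains $K$. The same argument, applied to switching chain $i$ back, shows that $K\supseteq K'$.

We can therefore switch the chains of $K$ one after another. The arrangement stays optimal, the bad column alternates between the two positions, and the set $K$ does not change. For distinct $i,j\in K$, the hyperplane $H_{ij}$ contains $f_i$ and so differs from $H$. Then \eqref{eq:hyper} gives \eqref{eq:meet}. If some chain $h$ were not in $K$, then $f_h$ would lie in both $H$ and $H_{ij}$, contrary to \eqref{eq:meet}. Hence $K=[k]$ and $B\cap H=N$. Finally, $A_{[k]}=B$ is a basis, so $k$ is odd.
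\end{proof}

By \eqref{eq:meet}, the hyperplanes $H_T$ with $T$ even have intersection $N$. So Claim~\ref{cl:basic}(ii) shows that every short column is contained in $N$.

Next we examine a third full column $D$, which is necessarily a basis. Call an even set $T$ \emph{regular} for $D$ if $\psi_D$ maps $A_T$ bijectively onto $D$. If $(A_T,D)$ is active, then $T$ is regular, by Claims~\ref{cl:basic}(i) and~\ref{cl:parity}. If it is not active, then $D\setminus H_T$ is a single element $d$, and
\begin{equation}\label{eq:inactive}
H_T=\cl(D-d),\qquad \psi_D(x)=d\quad\text{for all }x\in A_T\setminus D.
\end{equation}
In this case $T$ is regular if and only if $|A_T\setminus D|=1$.

\begin{claim}\label{cl:regular}
Suppose that every even $T$ is regular for $D$. Then, for each $i$, the column $D$ contains exactly one of $e_i$ and $f_i$, and $\psi_D(e_i)=\psi_D(f_i)$.
\end{claim}

\begin{proof}
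Write $\psi=\psi_D$. Comparing $A$ with $A_{ij}$ shows that $\psi(f_i)\in\{\psi(e_i),\psi(e_j)\}$ for all $j\ne i$. Since $k\ge3$, it follows that $\psi(f_i)=\psi(e_i)$. Call this element $d$. As $\psi$ is the identity on $D$, at most one of $e_i$ and $f_i$ lies in $D$.

Suppose that neither does. Either $(A,D)$ is active or $|A\setminus D|=1$, and in both cases $D\setminus A$ misses $H$. By Claim~\ref{cl:basic}(i), the chain of $(A,D)$ with end $e_i$ has $d$ as its other end. Switching it gives an optimal arrangement that still has $B$ as a column. Its bad column is $A^*=D-d+e_i$, which spans $H^*=\cl(D-d)$.

Now $f_i$ lies in $B\cap H^*$ but not in $A^*$. By Claim~\ref{cl:parity}, the pair $(A^*,B)$ is not active. So $H^*=\cl(B-b)$ for some $b\in B\setminus H^*$. Since $e_i\in H^*\setminus B$, we have $b=\psi_B(e_i)=f_i$. This contradicts $f_i\in H^*$.
\end{proof}

\begin{claim}\label{cl:irregular}
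Suppose that the empty set is not regular for $D$. Then $k=3$ and, after renumbering the chains, $D=N\cup\{e_3,u,d\}$, where $u,d\notin A\cup B$ and
\[
\psi_D(e_1)=\psi_D(e_2)=d,\qquad \psi_D(f_1)=\psi_D(f_2)=u,\qquad \psi_D(f_3)=e_3.
\]
Moreover, $(A_{23},D)$ and $(A_{13},D)$ are active.
\end{claim}

\begin{proof}
Write $\psi=\psi_D$ and $S=A\setminus D$. Then $|S|\ge2$. By \eqref{eq:inactive}, we have $H=\cl(D-d)$ for some $d\in D$, and $\psi$ takes the value $d$ throughout $S$.

If $A_{ij}$ meets $S$, then $(A_{ij},D)$ is active, since otherwise \eqref{eq:inactive} would give $H_{ij}=\cl(D-d)=H$. In that case $\psi$ is injective on $A_{ij}$. So no $A_{ij}$ contains two elements of $S$. In other words, every two-element subset of $S$ meets every pair $\{e_i,e_j\}$. This forces $k=3$ and $S\subseteq\{e_1,e_2,e_3\}$. We may assume that $e_1,e_2\in S$. Then $(A_{23},D)$ and $(A_{13},D)$ are active, and $D=N\cup\{d,u,v\}$ for some $u,v\in H$.

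The sets $\{2,3\}$ and $\{1,3\}$ are regular, so $\psi$ maps each of $\{f_2,f_3\}$ and $\{f_1,f_3\}$ onto $\{u,v\}$. We may take $\psi(f_3)=v$ and $\psi(f_1)=\psi(f_2)=u$. No $f_i$ lies in $H$, so $f_i\ne\psi(f_i)$, and hence $f_i\notin D$. It follows that $\cl(D-u)$ contains $N+f_1+f_2$, and so equals $H_{12}$. Thus $v\in H\cap H_{12}=N+e_3$, which gives $v=e_3$.
\end{proof}

If some other even $T$ is not regular, then Claim~\ref{cl:irregular} applies to $(A_T,B_T)$, which has the same intersection $N$ and the same pairs of ends. We now rule this out.

\begin{claim}\label{cl:allregular}
For every active pair and every third full column $D$, all even sets are regular for $D$.
\end{claim}

\begin{proof}
Otherwise we may assume that we are in the situation of Claim~\ref{cl:irregular}. Put
\[
c=f_3,\qquad o=e_3,\qquad (p_1,p_2,p_3)=(e_1,e_2,u),\qquad (q_1,q_2,q_3)=(f_2,f_1,d),
\]
and let $P_j=N\cup\{c,p_j,q_j\}$ and $Q_j=N\cup\{o,p_j,q_j\}$. Then $A_{23}=P_1$, $B_{23}=Q_2$, $A_{13}=P_2$ and $D=Q_3$. So, for all $i<j$, the pair $(P_i,Q_j)$ is active in an optimal arrangement that differs from the given one only in these three columns. By Claims~\ref{cl:basic}(i) and~\ref{cl:irregular}, its chains have ends
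\begin{equation}\label{eq:ends}
\{c,o\},\qquad \{p_i,q_j\},\qquad \{q_i,p_j\}.
\end{equation}

Let $G$ be any fourth full column. If Claim~\ref{cl:regular} applied to $G$ for all three of these pairs, then we would have $\psi_G(p_1)=\psi_G(q_2)=\psi_G(p_3)=\psi_G(q_1)$, and $\psi_G$ would not be injective on $P_1$. So Claim~\ref{cl:irregular} applies for one of them, and $N\subseteq G$. Thus every full column contains $N$, while every short column is contained in $N$. Since $|N|=r-3$, exactly $3a$ cells hold elements outside $N$. By \eqref{eq:bases}, each of the top $a$ rows has at least three such cells. Hence every row has either three such cells or none.

Consider the arrangement with columns $P_1,Q_2,Q_3$. Let $\rho$ be the row in which $P_1$ holds $c$. This row also holds an element $y\notin N+c+o$, in some full column $G$. If $G$ were $Q_2$ or $Q_3$, then row $\rho$ alone would form a chain with ends $c$ and $y$, contrary to \eqref{eq:ends}. So $G$ is a fourth column. For $j=2,3$, switching the two chains of $(P_1,Q_j)$ that avoid $c$ turns $P_1$ into $P_j$. It changes neither row $\rho$ nor column $G$.

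By Claim~\ref{cl:parity}, the three hyperplanes $\cl(P_j)$ are distinct, so any two of them meet in exactly $N+c$. By the same claim, $|G\setminus\cl(P_j)|$ is odd. So the three-element set $G\setminus N$ has either two elements or none in each $\cl(P_j)$. It cannot contain $c$, for it would then need three further elements. Hence it meets at most one of the three hyperplanes. Choose $i<j$ such that it misses $\cl(P_i)$ and $\cl(P_j)$.

Apply Claim~\ref{cl:regular} or Claim~\ref{cl:irregular} to $(P_i,Q_j)$ and $G$. In either case there is a chain such that $G$ contains one of its ends and $\psi_G$ maps the other end to that one. Of the six elements in \eqref{eq:ends}, only $o$ can lie in $G$. So $\psi_G(c)=o$. However, row $\rho$ alone forms a chain of $(P_i,G)$ with ends $c$ and $y$, and $y\notin\cl(P_i)$. Claim~\ref{cl:basic}(i) gives $\psi_G(c)=y\ne o$, a contradiction.
\end{proof}

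So the conclusion of Claim~\ref{cl:regular} always holds. We need one more move, in which a chain is switched only part of the way and the resulting repetition is passed to a third column.

\begin{claim}\label{cl:interior}
Let $A$ be the bad column of an optimal arrangement. Let $x$ be an interior element of a chain of $(A,D)$ with an end $y\in D\setminus\cl(A)$. Suppose that some full column $G$ does not contain $x$. Then $\psi_D(g)=y$ for some $g\in G\setminus D$, and $(A,D)$ is not active.
\end{claim}

\begin{proof}
Exchange the entries of $A$ and $D$ only in the rows on the path from $y$ to $x$. The first column becomes the basis $A'=A-x+y$. The second becomes a column $D'$ that holds the elements of $D-y$, with $x$ occurring twice.

For each row, draw an arc from its entry in $D'$ to its entry in $G$. The element $x$ has indegree $0$ and outdegree $2$, and all other degrees are at most $1$. So two paths start at $x$, and they finish at distinct elements of $G\setminus(D-y)$. One of them finishes at an element $g$ that is not $\psi_G(x)$. Switching that path gives a proper arrangement with columns $A'$, $D-y+g$ and $G-g+x$. The first and third are bases. Hence $D-y+g$ is bad and the new arrangement is optimal. In particular $g\ne y$, so $g\notin D$ and $\psi_D(g)=y$.

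Suppose that $(A,D)$ is active, and let $z\in A$ be the other end of the chain. Let $H'=\cl(D-y)$. The column $A'$ contains $y$ and the ends in $A$ of all the other chains of $(A,D)$. None of these lies in $H'$, since $\psi_D$ maps each of those ends to an element other than $y$. So $(D-y+g,A')$ is active. As $z\in A'\cap H'$, Claim~\ref{cl:parity} gives $z\in D-y+g$. Since $z\notin D$, we get $z=g\in G$.

Now return to the original arrangement, and switch this chain and one other chain of $(A,D)$. The pair is again active and $x$ is still interior, but $y$ and $z$ have exchanged roles. The same argument gives $y\in G$. So $G$ contains both ends of the chain, contrary to Claim~\ref{cl:regular}.
\end{proof}

\begin{claim}\label{cl:row}
Some optimal arrangement has an active pair $(A,B)$ such that $A$ holds $e_1$ in a row that is a basis.
\end{claim}

\begin{proof}
Take any active pair $(A,B)$ and, by \eqref{eq:bases}, a row $\rho$ that is a basis. This row holds an element $x\notin H$, in a full column $D$.

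Suppose that $(A,D)$ is not active. Then $D$ is a third column and $D-x$ spans $H$. By \eqref{eq:meet} applied to $(A_{12},B_{12})$, we have $H_{12}\cap H_{13}\subseteq A+f_1$. By Claim~\ref{cl:parity} applied to $(A_{23},B_{23})$, we have $f_1\notin H_{23}$. So $x\notin H_T$ for some two-element set $T$. Since $H_T\ne H$, some element of $D-x$ also lies outside $H_T$. Thus $(A_T,D)$ is active.

We may therefore assume that $(A,D)$ is active. Switch the chain with end $x$ and one other chain. The pair remains active, and the bad column now holds the end $x$ in row $\rho$.
\end{proof}

We can now finish the proof. Take $(A,B)$ as in Claim~\ref{cl:row}, and let $\rho$ be the row in which $A$ holds $e_1$. Since $|N+e_1+f_1|=r-k+2<r$, this row holds an element $y\notin N+e_1+f_1$. By \eqref{eq:meet}, the hyperplanes $H_T$ with $T$ even and $1\notin T$ have intersection $N+e_1$. So one of them misses $y$. Switching the chains in such a set $T$ does not affect row $\rho$, which belongs to chain $1$. Hence we may assume that $y\notin H$.

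Let $D$ be the column in which row $\rho$ holds $y$. It is full, and the chain of $(A,D)$ with end $y$ begins with the arc from $y$ to $e_1$. If $e_1\notin D$, then this arc is the whole chain, and $\psi_D(e_1)=y$. But $e_1\notin D$ also implies $\psi_D(e_1)=f_1$, by Claim~\ref{cl:basic}(i) if $D$ is the column $B$, and by Claim~\ref{cl:regular} otherwise. Since $y\ne f_1$, we conclude that $e_1\in D$. So $D$ is a third column and $e_1$ is interior to the chain.

Apply Claim~\ref{cl:interior} with $x=e_1$ and $G=B$. The pair $(A,D)$ is not active, so $H=\cl(D-y)$. Also, some $g\in B\setminus D$ has $\psi_D(g)=y$. Hence $g\in B\cap H=N$.

Now switch chains $2$ and $3$ of $(A,B)$. We have $g\in A_{23}\setminus D$. The pair $(A_{23},D)$ is active, since otherwise \eqref{eq:inactive} would give $H_{23}=\cl(D-y)=H$. Its chain with end $g$ has $\psi_D(g)=y$ as its other end. That chain begins with row $\rho$, so $e_1$ is interior to it. As $e_1\notin B_{23}$, Claim~\ref{cl:interior} says that $(A_{23},D)$ is not active. This contradiction proves the theorem.
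\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
A Latin diagram is wide \cite{chow2003}, and Lemma~\ref{lem:lists} supplies a proper arrangement. Now apply Theorem~\ref{thm:paving}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disjoint}]
Borodin, Kostochka and Woodall \cite{bkw} proved that the edges of a bipartite graph can be properly coloured from lists, provided that the list of each edge is at least as large as the degrees of both its endpoints. Join each row $i$ to the elements of $I_i$, and give these edges the list $[l_i]$. Their theorem applies, and reading the colours as column numbers gives a proper arrangement. Now apply Theorem~\ref{thm:paving}.
\end{proof}

\begin{remark}
The parity pattern of Claim~\ref{cl:parity} can be a real obstruction when \eqref{eq:bases} fails. Let $M$ be the cycle matroid of $K_4$, which is paving, and fill the rows of the diagram $(2,2,2)$ with the three perfect matchings of $K_4$. Every arrangement is proper, and the six edges can be partitioned into two spanning trees. Nevertheless, in every arrangement one of the two columns is a triangle.
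\end{remark}

\section{Discussion: towards general matroids}\label{sec:general}

We have not proved Conjecture~\ref{conj:wpc}. It is the conjunction of two assertions: that wide diagrams are Latin, and that Latin diagrams are $M$-Latin for all $M$. We have added no new cases of the first, and have proved the second only for the matroids in Theorem~\ref{thm:main}. For arbitrary matroids the second assertion contains Rota's basis conjecture. In view of \cite{wild}, the natural next classes to consider are all gammoids and all strongly base orderable matroids.

Our two arguments have different limitations. The proof of Theorem~\ref{thm:tree} relies on a node passing flow upwards only after it has absorbed as much as it can, since this is what allows Lemma~\ref{lem:stack} to be used. In a general network, different rows may leave a node along different arcs, and the union of the corresponding arrays need not be Latin. The proof of Theorem~\ref{thm:paving} relies on every column that could be bad meeting every row. This is true of Young diagrams but not of general Latin arrays. We do not know whether the shape of a Young diagram is needed at all.

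\begin{question}
Does the conclusion of Theorem~\ref{thm:tree} hold for every Latin array and every matroid?
\end{question}

\end{document}
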